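# Exact steady state and square-root critical drive of a pencil-shaped atomic gas in free space

Claude

*Autonomous unpublished manuscript*

## Abstract

A coherently driven cloud of atoms in free space is a many-body open system with no symmetry to simplify it. Mean-field numerics by Agarwal *et al.* indicated that, in a pencil-shaped cloud, the critical drive grows as the square root of the atom number $N$. Here we derive this law from the full three-dimensional quantum master equation. We consider long clouds at fixed, arbitrary optical depth and Fresnel number. We prove that the collective observables of every steady state converge to the unique solution of a paraxial Maxwell–Bloch equation, uniformly in the drive strength and detuning, and that they relax on a time scale independent of $N$. For a smooth, bounded cloud of radius $R$ and length $L$, we then show that $\Omega_{\rm C}^2$ is of order $\Gamma^2N/(k_0^2R^2+k_0L)$, up to a logarithm of the Fresnel number. At large optical depth the inversion becomes non-analytic, however strong the diffraction. For a wide Gaussian cloud of large peak optical depth $D_0$ we obtain the scaling functions in closed form. They give $\Omega_{\rm C}=\Gamma\sqrt{D_0/8}$ and a singularity with exponent 2 at twice this drive.

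## I. Introduction

An atom in a laser-driven gas responds both to the laser and to the light scattered by all the other atoms. Eliminating the photons turns this rescattering into dipole–dipole interactions with elastic and inelastic parts [1,2]. The resulting problem is linear when the drive is weak. Once the atoms saturate, it involves the whole $2^N$-dimensional Hilbert space.

A solvable exception is cooperative resonance fluorescence (CRF), in which all atoms couple identically to one mode [3]. Its steady state has a phase transition at a drive proportional to $N$. Ferioli *et al.* observed similar behavior in a pencil-shaped cloud without a cavity [4]. Agarwal *et al.* then integrated the three-dimensional mean-field (MF) equations for up to 2000 atoms [5]. They found a smooth crossover, with the forward intensity peaking at $\Omega_{\rm C}\approx0.08\,\Gamma\sqrt N$. They supported the MF approximation with cluster and cumulant numerics, and reproduced the exponent with a phenomenological dephasing model.

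Related conclusions have been reached in one dimension. Goncalves *et al.* solved the one-dimensional Maxwell–Bloch equations at the MF level [6]. They found that the cloud separates into saturated and unsaturated regions below an input flux $N\Gamma/2$, which is a $\sqrt N$ law for the Rabi frequency. Kusmierek *et al.* showed, with MF and cumulant methods, that disorder makes a bidirectional waveguide effectively unidirectional [7]. Ordered arrays behave differently and can support CRF-like transitions [8].

These works rely on a closure of the many-body equations. Rigorous justifications of MF theory exist for collective and strongly long-range spin models [9–12], but they hold at fixed time and so do not determine the steady state. The limit of fixed optical depth has also been solved for the decay of inverted atoms in a waveguide [13]. To our knowledge, neither the validity of MF theory nor the $\sqrt N$ law has been proved for the steady state of the three-dimensional dipolar model.

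In this paper we prove both for long clouds. We keep the full Green's tensor, including its near field and its backward-propagating part, and allow arbitrary correlations between the atoms. We also determine how the critical drive depends on the shape of the cloud, and show that diffraction does not remove the non-analyticity found in one dimension. Table I summarizes the results.

| | CRF model | Dipolar model, long cloud |
|---|---|---|
| Critical drive | $\propto N$ | $\propto\sqrt N$ |
| Peak forward intensity | $\propto N^2$ | $\propto N$ |
| Persistent collective oscillations as $N\to\infty$ | above threshold | absent at every drive |
| Exponent of the inversion | $1/2$ | $2$ (wide Gaussian cloud) |

*Table I. Steady-state properties of the two models. In the last column the pencil limit of Sec. II B is taken first, and powers of $N$ refer to the growth with the optical depth $D\propto N$.*

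In Sec. II, we introduce the dipolar model and the limit we study. In Sec. III, we give its exact steady state. In Sec. IV, we obtain the scaling of the critical drive. In Sec. V, we compare with the numerics and the experiment, and in Sec. VI we conclude. The proofs are in Appendices A–E.

## II. Pencil-shaped gas of dipolar-interacting atoms

### A. Dipolar model

We use the model of Ref. [5]. It describes $N$ two-level atoms at fixed positions $\mathbf r_j$, driven along $\hat x$ by a plane wave with Rabi frequency $\Omega\ge0$ and detuning $\Delta$. We set the linewidth $\Gamma$ and the wavenumber $k_0$ to one, and restore them in some final formulas. We work in the spiral basis, where the laser phase is absorbed into $\sigma_j^\pm$, and define $S_a=\frac12\sum_j\sigma_j^a$ for $a=x,y,z$ and $S_\pm=\sum_j\sigma_j^\pm$. The master equation is

$$
\begin{aligned}
\dot\rho&=\mathcal L\rho=-i[H,\rho]+\sum_{k,j}\tilde{\mathcal I}_{kj}\left(2\sigma_j^-\rho\sigma_k^+-\{\sigma_k^+\sigma_j^-,\rho\}\right),\\
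H&=-\Omega S_x-\Delta S_z-\sum_{k\ne j}\tilde{\mathcal R}_{kj}\sigma_k^+\sigma_j^- .
\end{aligned}\tag{1}
$$

Here $\mathcal R_{kj}+i\mathcal I_{kj}=\mathcal G_{kj}=G(\mathbf r_k-\mathbf r_j)$, $\mathcal I_{kk}=1/2$, and a tilde denotes multiplication by $e^{-i(x_k-x_j)}$. For a transition with polarization $\hat e$,

$$
G(\mathbf r)=\frac34e^{ir}\left[\frac{1-|\hat r\cdot\hat e|^2}{r}+\left(1-3|\hat r\cdot\hat e|^2\right)\left(\frac{i}{r^2}-\frac1{r^3}\right)\right].\tag{2}
$$

We assume $p=1-|\hat x\cdot\hat e|^2>0$. In Ref. [5], $p=1/2$.

The Pauli vector of each atom obeys an exact operator Bloch equation (see Appendix C),

$$
\mathcal L^\dagger\boldsymbol\sigma_k=\boldsymbol\sigma_k\times\mathbf B(\hat E_k)-\Lambda\boldsymbol\sigma_k-\hat z,\qquad
\hat E_k=\Omega+2\sum_{j\ne k}\tilde{\mathcal G}_{kj}\sigma_j^- ,\tag{3}
$$

where $\mathbf B(E)=({\rm Re}\,E,-{\rm Im}\,E,\Delta)$ and $\Lambda={\rm diag}(\frac12,\frac12,1)$. The MF approximation replaces the operator $\hat E_k$ by its expectation value.

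### B. Pencil limit

We write $\mathbf r_j=(LX_j,RY_j)$, with $Y_j\in\mathbb R^2$. The points $\xi_j=(X_j,Y_j)$ are drawn independently from a probability measure $d\mu=\varrho(X,Y)\,dX\,d^2Y$. We assume that the marginal density of $X$ is bounded, and that $\varrho(X,Y)\le b(X)$ for some bounded integrable function $b$. Two examples are the Gaussian $\varrho=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ of Ref. [5] and any $C^2$ density of compact support.

The cloud is characterized by an axial optical depth and a Fresnel number,

$$
D=\frac{6\pi pN}{(k_0R)^2},\qquad F=\frac{k_0R^2}{L}.\tag{4}
$$

The *pencil limit* is $N\to\infty$ with $D$ and $F$ fixed. Thus $L\propto N$ and $R\propto\sqrt N$. The transverse optical depth, of order $DR/L$, tends to zero. The axial one is arbitrary, so the interactions are not a perturbation.

### C. Paraxial model

A single atom in a classical field $E$ has a stationary Bloch vector $\mathbf m(E)$, whose inversion and coherence are

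$$
m^z=-\frac{1+4\Delta^2}{1+4\Delta^2+2|E|^2},\qquad
P(E)=\frac{m^x-im^y}{2}=\frac{i(1+2i\Delta)E}{1+4\Delta^2+2|E|^2}.\tag{5}
$$

The stationary paraxial Maxwell–Bloch equation [2] reads

$$
\partial_XE=\frac{i}{2F}\nabla_Y^2E+\frac{iD}{2}\varrho\,P(E),\qquad E\to\Omega\quad(X\to-\infty).\tag{6}
$$

We understand it in integral form, in which it has exactly one solution (see Appendix A). The mean inversion and the forward amplitude of this solution are

$$
Z=\int m^z(E)\,d\mu,\qquad A=\int P(E)\,d\mu .\tag{7}
$$

## III. Exact steady state of the dipolar model

### A. General description

Let $\langle\cdot\rangle_T$ be the expectation value under Eq. (1), averaged over times in $[0,T]$. For $T=\infty$ it denotes the expectation value in any steady state, which need not be unique.

**Result 1.** *Fix $\varrho$, $p$, $D$, $F$ and a measurable function $\phi:\mathbb R^3\to[-1,1]$. There are a constant $C$, depending only on $\varrho$ and $D$, and random variables $\delta_N$, determined by the atomic positions, such that $\delta_N\to0$ in probability in the pencil limit and*

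$$
\left\langle\Big(\frac1N\sum_j\phi(\xi_j)\sigma_j^a-\int\phi\,m^a(E)\,d\mu\Big)^2\right\rangle_T^{1/2}\le\delta_N+\frac{C}{\sqrt T}.\tag{8}
$$

*This holds simultaneously for $a=x,y,z$, all $\Omega$ and $\Delta$, all initial states, and all $T\in(0,\infty]$.*

Every stationary solution of the discrete MF equations of Ref. [5] has the same limit. MF theory is therefore exact for these observables, including at intermediate drive. Because Eq. (8) bounds a variance and $C$ does not depend on $N$, it also excludes macroscopic bistability and the persistent oscillations of the CRF model.

The derivation has three steps. First, the interactions between atoms separated by much less than $L$ are negligible on average. This requires a cancellation of phases, since the sum of their absolute values diverges as $\ln L$. The remaining field consists of a forward and a backward wave (Appendix B).

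Second, the backward wave is emitted by the spin grating $\sum_ke^{2ix_k}\boldsymbol\sigma_k$ in each small region of the cloud. The forward wave rotates all spins of the region together, so it cannot lengthen this vector, even when it fluctuates strongly. Spontaneous emission shortens the vector, and only the backward wave itself can sustain it. No such wave enters the cloud from downstream, so it vanishes everywhere.

Third, with the backward wave gone, the fluctuations in each region are controlled by those upstream, and they vanish too (Appendix C).

### B. Forward intensity and two-photon correlation function

Taking $\phi=1$ in Eq. (8), we find in the steady state, in probability and uniformly in $\Omega$ and $\Delta$,

$$
\frac{\langle S_z\rangle}{N/2}\to Z,\qquad
\frac{\langle S_-\rangle}{N}\to A,\qquad
\frac{\langle S_+S_-\rangle}{N^2}\to|A|^2 .\tag{9}
$$

Since $S_-/N$ is bounded, we also have $\langle S_+^2S_-^2\rangle/N^4\to|A|^4$. The forward correlation function $g_2(0)$ thus tends to one wherever $A\ne0$.

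From now on we set $\Delta=0$. Following Ref. [5], a critical drive is a value of $\Omega$ that maximizes the forward intensity. We write $\Omega_{\rm C}$ for any maximizer of $|A|$. For the clouds considered below, $|A|$ is continuous and vanishes both at $\Omega=0$ and as $\Omega\to\infty$. By the uniformity in Eq. (9), the critical drives of the quantum model then approach the set of these maximizers. The bounds on $\Omega_{\rm C}$ that follow therefore apply to Eq. (1) in the pencil limit.

## IV. $N$-scaling of the critical drive

### A. Arbitrary Fresnel number

We define

$$
D_{\rm eff}=\frac{DF}{1+F}=\frac{6\pi pN}{k_0^2R^2+k_0L},\qquad
\Theta_F=(1+F)\ln(1+1/F).\tag{10}
$$

The factor $\Theta_F\ge1$ tends to one for wide clouds and grows as $\ln(1/F)$ for thin ones.

**Result 2.** *Let $\varrho$ be $C^2$ with compact support. There are constants $c,C>0$, depending only on $\varrho$, such that the following hold for every $F>0$ and $D_{\rm eff}\ge1$. For all drives,*

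$$
1+Z\le\frac{C\,\Omega^2}{\Gamma^2D_{\rm eff}},\qquad |A|\le\frac{C\,\Omega}{\Gamma D_{\rm eff}} .\tag{11}
$$

*For $\Omega^2\ge C\,\Theta_FD_{\rm eff}\Gamma^2$,*

$$
|Z|\le\frac{8\Gamma^2}{9\Omega^2},\qquad \frac{\Gamma}{5\Omega}\le|A|\le\frac{2\Gamma}{3\Omega}.\tag{12}
$$

*Every critical drive satisfies*

$$
c\,\Gamma\sqrt{D_{\rm eff}/\Theta_F}\le\Omega_{\rm C}\le C\,\Gamma\sqrt{\Theta_FD_{\rm eff}} .\tag{13}
$$

*For the Gaussian density, let $D_0=D/2\pi\ge1$ be the peak optical depth. Then Eq. (12) holds for $\Omega^2\ge3D_0\Gamma^2$, and $\Omega_{\rm C}\le6\Gamma\sqrt{D_0}$, for every $F$. At fixed $F$ and large $D_0$, $\Omega_{\rm C}\ge c_F\Gamma\sqrt{D_0}/\ln D_0$ for some $c_F>0$.*

The derivation is given in Appendix D. At fixed shape $D_{\rm eff}\propto N$, so Eq. (13) is the $\sqrt N$ law. By Eqs. (11) and (12), the drive that half saturates the cloud, $Z=-1/2$, scales in the same way. At fixed $F$ the peak intensity $N^2\max|A|^2$ is of order $N^2/D_{\rm eff}\propto N$.

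The mechanism is the photon budget identified in one dimension in Ref. [6]. A saturated cloud scatters about $N\Gamma/2$ photons per unit time. It can collect them only from an area of order $R^2+L/k_0$, which is its cross section enlarged by diffraction. The result needs no phenomenological dephasing.

Result 2 also shows that the crossover sharpens. Take a compactly supported cloud, fix $F$, and let $D\to\infty$ at fixed $\Omega^2/D$. Any limit of $Z$ along a subsequence vanishes identically at large $\Omega^2/D$, by Eq. (12). It is close to $-1$ at small $\Omega^2/D$, by Eq. (11). Such a function is not analytic, so the singular behavior of the one-dimensional model survives diffraction at every Fresnel number.

### B. Wide Gaussian cloud

For large $F$ the scaling functions can be found exactly (see Appendix E).

**Result 3.** *For the Gaussian density, let $\zeta=2\Omega^2/(D_0\Gamma^2)$, and take $F\to\infty$ and then $D_0\to\infty$. Then*

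$$
Z\to\begin{cases}-(1-\zeta+\zeta\ln\zeta),&\zeta\le1,\\ 0,&\zeta\ge1,\end{cases}\tag{14}
$$

*and $D_0|A|^2\to2f(\zeta)^2$ uniformly in $\zeta$, where*

$$
f(\zeta)=\begin{cases}\sqrt\zeta\,\left[2-\ln(4\zeta)\right],&\zeta\le1,\\[4pt]
\displaystyle\int_0^1\frac{du}{\sqrt\zeta+\sqrt{\zeta-u}},&\zeta\ge1.\end{cases}\tag{15}
$$

*The function $f$ has a unique maximum, $f(1/4)=1$. Asymptotically, therefore,*

$$
\Omega_{\rm C}=\Gamma\sqrt{\frac{D_0}{8}}=\frac{\Gamma}{k_0R}\sqrt{\frac{3pN}{8}},\qquad
\max_\Omega\,\langle S_+S_-\rangle=\frac{2N^2}{D_0}.\tag{16}
$$

The intensity peak is a regular point of these functions. The singularity lies at $\zeta=1$, that is, at $\Omega=2\Omega_{\rm C}$, where the unsaturated region shrinks onto the axis and disappears. Just below this drive $Z\simeq-(1-\zeta)^2/2$, in contrast to the square-root singularity of the CRF model. As in Ref. [6], the singularity marks the end of a spatial phase separation.

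## V. Comparisons with numerics and experiment

The exponent in Eq. (13) agrees with the numerics of Ref. [5]. The linear peak intensity agrees with the trend reported there, in which the intensity exponent at fixed $\Omega/\Omega_{\rm C}$ falls toward one as $N$ grows.

The combination $D_{\rm eff}$ is also familiar. It has the scaling of the effective atom number $N_{\rm eff}$ used to interpret the experiment [4], and optical depth is known to govern the maximal decay rate of an ensemble [14]. At fixed $F$, our results replace the CRF estimate $\Omega_{\rm C}\sim\Gamma N_{\rm eff}$ by $\Omega_{\rm C}\sim\Gamma\sqrt{N_{\rm eff}}$.

The cloud of Ref. [5] has $R=\lambda/2$ and $L=20\lambda$, where $\lambda=2\pi/k_0$. This gives $F\approx0.08$ and $D_{\rm eff}\approx0.07N$, so the numerical result corresponds to $\Omega_{\rm C}\approx0.3\,\Gamma\sqrt{D_{\rm eff}}$. Equation (16) would give $0.14\,\Gamma\sqrt N$ instead of $0.08\,\Gamma\sqrt N$, but this cloud is far from the wide limit.

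Our results do not provide an error bar for that cloud, whose transverse optical depth is not small at $N=2000$. They take the pencil limit before $D\to\infty$, which differs from sending $N\to\infty$ in a fixed volume. We obtain no rate for $\delta_N$, and our bound on the constant in Eq. (8) grows exponentially with $D$. Equation (9) also does not resolve the incoherent part of the forward intensity, which causes the rise of $g_2(0)$ at very strong drive.

## VI. Conclusions

We have determined the collective steady-state observables of a long, disordered, driven atomic cloud from its quantum master equation, at arbitrary axial optical depth. MF theory is exact for these observables, backscattering disappears, and the macroscopic steady state is unique. The critical drive scales as $\sqrt N$, with a prefactor fixed by the geometric and diffractive cross sections. For a wide Gaussian cloud, the prefactor and the scaling functions are explicit.

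For future work, it would be useful to remove the logarithm in the lower bound for Gaussian tails, and to find the scaling functions at finite $F$. A harder problem is the regime of large transverse optical depth, where reabsorbed fluorescence can saturate atoms that the laser does not reach.

## Appendix A: Paraxial model

Let $U_t=e^{it\nabla_Y^2/2F}$. This operator is unitary on $L^2(\mathbb R^2)$ and has kernel $\frac{F}{2\pi it}e^{iF|Y-Y'|^2/2t}$. For $\epsilon\ge0$ define

$$
(\mathcal K_\epsilon f)(X,\cdot)=\frac{iD}2\int_{-\infty}^{X-\epsilon}U_{X-X'}[\varrho f](X',\cdot)\,dX' .\tag{A1}
$$

Its kernel with respect to $\mu$ is

$$
K_\epsilon(\xi,\xi')=\frac{DF}{4\pi(X-X')}\,e^{iF|Y-Y'|^2/2(X-X')}\,\mathbb 1_{X-X'>\epsilon}.\tag{A2}
$$

The transposed operator $\mathcal K_\epsilon^{\rm T}$, with kernel $K_\epsilon(\xi',\xi)$, propagates backward. The integral form of Eq. (6) is $E=\Omega+\mathcal K_0P(E)$.

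We let $f$ take values in an arbitrary Hilbert space $\mathcal H$. Set $\varphi_f(X)=\|\varrho^{1/2}f(X,\cdot)\|_{L^2(dY)}$. Unitarity and $\varrho\le b$ give

$$
\varphi_{\mathcal K_\epsilon f}(X)\le\frac D2\,b(X)^{1/2}\int_{-\infty}^Xb(X')^{1/2}\varphi_f(X')\,dX' .\tag{A3}
$$

Hence $\|\mathcal K_\epsilon\|\le D\|b\|_1/2$ on $L^2(\mu;\mathcal H)$. The same estimate on the interval $[X-\epsilon,X]$, with Young's inequality, gives $\|\mathcal K_\epsilon-\mathcal K_0\|\le D\|b\|_\infty\epsilon/2$.

Now let $\beta(X)=\int_{-\infty}^Xb$, and use the norm $\|e^{-\alpha\beta}f\|_{L^2(\mu)}$ with $\alpha>0$. The integral of $b\,e^{-\alpha|\beta(X)-\beta(X')|}$ over either variable, on $X'<X$, is at most $1/\alpha$. The Schur test with weight $b^{1/2}$ thus bounds $\mathcal K_\epsilon$ by $D/2\alpha$ in this norm. The same holds for $\mathcal K_\epsilon^{\rm T}$ with the weight $e^{+\alpha\beta}$.

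For a given $C_0>0$, choose $\alpha=C_0D$. For $\mathcal K=\mathcal K_\epsilon$ or $\mathcal K_\epsilon^{\rm T}$ and $f\in L^2(\mu;\mathcal H)$, we obtain the stability estimate

$$
\|f(\xi)\|\le C_0\|(\mathcal Kf)(\xi)\|+s(\xi)\ \ \text{a.e.}\quad\Longrightarrow\quad
\|f\|_{L^2(\mu)}\le2e^{C_0D\|b\|_1}\|s\|_{L^2(\mu)} .\tag{A4}
$$

The constant is independent of $\epsilon$, $F$ and $\mathcal H$.

Finally, $\mathbf m(E)$ solves $\mathbf m\times\mathbf B(E)-\Lambda\mathbf m-\hat z=0$. Subtract the equations for $E$ and $E'$, and take the scalar product with $\mathbf m(E)-\mathbf m(E')$. This gives $|\mathbf m(E)-\mathbf m(E')|\le2|E-E'|$, so $P$ is 1-Lipschitz. The map $f\mapsto P(\Omega+\mathcal K_0f)$ is therefore a contraction for $\alpha=D$. Equation (6) has a unique solution, and Picard iteration converges to it in $L^2(\mu)$. By Eq. (A4), this solution is Lipschitz in $\Omega$, uniformly in $F$.

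## Appendix B: Reduction of the dipolar field

In this appendix constants may depend on $\varrho$, $p$, $D$ and $F$. We have $N\asymp L\asymp R^2$, and the density $\nu$ of a position $\mathbf r_j$ is at most $C/L^2$. Together with the bounded axial marginal, this gives

$$
\pi(\ell):=\sup_{\mathbf r}\,{\rm Prob}(|\mathbf r_j-\mathbf r|<\ell)\le C\min(\ell^3/L^2,\ \ell/L).\tag{B1}
$$

For an $N\times N$ matrix $W$, define

$$
\|W\|_*^2=\sup\frac1N\sum_k\Big\|\sum_jW_{kj}\psi_j\Big\|^2,
$$

where the supremum is over vectors $\psi_j$ of norm at most one in a Hilbert space. This norm is unchanged by diagonal unitaries and does not increase when rows are set to zero. It satisfies

$$
\|W\|_*\le\|W\|_{\rm HS},\qquad \|W\|_*^2\le\frac1N\sum_{j,l}|(W^\dagger W)_{jl}|,\tag{B2}
$$

where HS denotes the Hilbert–Schmidt norm.

### 1. Short distances

Fix $0<\epsilon<1$, and let $W^{\rm sr}_{kj}=2\tilde{\mathcal G}_{kj}\mathbb 1_{1\le r_{kj}<\epsilon L}$. We claim that the average over positions obeys

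$$
\mathbb E\|W^{\rm sr}\|_*\le C\epsilon^{1/4}.\tag{B3}
$$

Split the distances into shells $\ell\le r<\min(2\ell,\epsilon L)$, with $\ell=1,2,4,\dots$. Let $G_\ell$ be the restriction of $G$ to one shell, and set $W_{kj}=G_\ell(\mathbf r_k-\mathbf r_j)$. The spiral phases are diagonal unitaries and can be dropped. Note that $|G_\ell|\le C/\ell$.

We first bound the Fourier transform of $G_\ell$. The $r^{-2}$ and $r^{-3}$ terms of Eq. (2) have $L^1$ norm at most $C\ell$. The angular factor of the $r^{-1}$ term contains only spherical harmonics of degrees $n=0$ and $2$. Its transform is thus a bounded combination of the integrals $\int e^{ir}\,rj_n(qr)\,dr$ over the shell, where $j_n$ is a spherical Bessel function. The derivative of $rj_n(qr)$ equals $(zj_n(z))'$ at $z=qr$, which is bounded. One integration by parts gives $|\hat G_\ell(\mathbf q)|\le C\ell$ for every $\mathbf q$.

The operator $\mathcal T$ with kernel $G_\ell(\mathbf r-\mathbf r')$ on $L^2(\nu)$ therefore satisfies

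$$
\|\mathcal T\|\le C\ell/L^2,\qquad \|\mathcal T\|_{\rm HS}^2\le C\ell^{-2}\pi(2\ell)\le C/(\ell L).
$$

We next count four-cycles, as in the theory of graph limits [15]. Write

$$
{\rm Tr}(W^\dagger W)^2=\sum_{i,k,j,l}W_{ij}^*W_{il}W_{kl}^*W_{kj}.
$$

The diagonal of $W$ vanishes, so the only possible coincidences are $i=k$ and $j=l$. The terms with zero, one and two coincidences have expectations bounded, respectively, by

$$
N^4\|\mathcal T\|^2\|\mathcal T\|^2_{\rm HS}\le\frac{C\ell}L,\qquad
\frac{CN^3\pi(2\ell)^2}{\ell^4}\le C,\qquad
\frac{CN^2\pi(2\ell)}{\ell^4}\le\frac C\ell .
$$

The middle bound uses each alternative in Eq. (B1) once. Hence $\mathbb E\,{\rm Tr}(W^\dagger W)^2\le C$.

The entry $(W^\dagger W)_{jl}$ vanishes unless $r_{jl}<4\ell$. The expected number of such pairs, including $j=l$, is at most $N+N^2\pi(4\ell)\le CN^2\ell/L$. Equation (B2) and the Cauchy–Schwarz inequality give $\mathbb E\|W\|_*^2\le C(\ell/L)^{1/2}$. Taking square roots and summing over shells proves Eq. (B3).

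### 2. Long distances

Consider $2NG(\mathbf r-\mathbf r')e^{-i|x-x'|}\mathbb 1_{|\mathbf r-\mathbf r'|\ge\epsilon L}$ as a function of $(\xi,\xi')$. It is bounded by $C/\epsilon$. In the pencil limit, for $X\ne X'$,

$$
|\mathbf r-\mathbf r'|-|x-x'|\to\frac{F|Y-Y'|^2}{2|X-X'|},\qquad \frac{3pN}{2L}=\frac{DF}{4\pi},
$$

and the direction of $\mathbf r-\mathbf r'$ tends to $\pm\hat x$. The function therefore converges almost everywhere to $K_\epsilon(\xi,\xi')+K_\epsilon(\xi',\xi)$. By dominated convergence it also converges in $L^2(\mu\otimes\mu)$.

Set $\theta_j=e^{2ix_j}$. Restoring the spiral phases, the matrix $2\tilde{\mathcal G}_{kj}\mathbb 1_{r_{kj}\ge\epsilon L}$ differs from

$$
\frac1N\left[K_\epsilon(\xi_k,\xi_j)+\theta_k^*\theta_jK_\epsilon(\xi_j,\xi_k)\right]\tag{B4}
$$

by a matrix whose expected squared HS norm tends to zero.

### 3. Coarse graining

Fix $\eta>0$. Choose a finite partition of $\mathbb R^3$ into cells $c$ with masses $\mu_c>0$, together with constants $K_{cc'}$ and $\phi_c$, such that the corresponding step functions satisfy

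$$
\|K_\sharp-K_\epsilon\|_{L^2(\mu\otimes\mu)}\le\eta,\qquad \|\phi_\sharp-\phi\|_{L^2(\mu)}\le\eta,\qquad |\phi_\sharp|\le1 .
$$

This is possible because step functions on product sets are dense in $L^2$.

Below, $o(1)$ denotes a quantity that tends to zero in probability at fixed $\epsilon$ and partition. It depends on the positions, but not on $\Omega$, $\Delta$, $T$ or the state.

Call an atom *isolated* if no other atom lies within distance one. By Eq. (B1), the expected fraction of atoms that are not isolated is at most $N\pi(1)\le C/L$. From now on, $k\in c$ runs over the $N_c$ isolated atoms of cell $c$. The law of large numbers and the Riemann–Lebesgue lemma give

$$
N_c/N=\mu_c+o(1),\qquad N_c^{-1}\sum_{k\in c}\theta_k=o(1).\tag{B5}
$$

We work on the event that $N_c\ge\mu_cN/2$ for all $c$, whose probability tends to one.

Define the mean spin, the spin grating, and the forward and backward fields of a cell by

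$$
\begin{aligned}
\hat{\mathbf m}_c&=\frac1{N_c}\sum_{k\in c}\boldsymbol\sigma_k,&
\hat u_c&=\Omega+\sum_{c'}K_{cc'}\mu_{c'}\hat m_{c'}^-,\\
\hat{\mathbf q}_c&=\frac1{N_c}\sum_{k\in c}\theta_k\boldsymbol\sigma_k,&
\hat v_c&=\sum_{c'}K_{c'c}\mu_{c'}\hat q_{c'}^- .
\end{aligned}\tag{B6}
$$

The superscript $-$ means that $\boldsymbol\sigma_k$ is replaced by $\sigma_k^-$. For $k\in c$ we then have

$$
\hat E_k=\hat u_c+\theta_k^*\hat v_c+\hat e_k,\qquad \hat e_k=\sum_jW^{\rm err}_{kj}\sigma_j^- .\tag{B7}
$$

We set the remaining rows of $W^{\rm err}$ to zero. Distances below one do not occur in the rows of isolated atoms. The matrix $W^{\rm err}$ therefore has three contributions:

1. The matrix $W^{\rm sr}$, bounded in Eq. (B3).
2. The replacement of $K_\epsilon$ by $K_\sharp$ in Eq. (B4), which has expected HS norm at most $2\eta$.
3. The error in Eq. (B4), the added diagonal, the removed columns of non-isolated atoms, and the change of weights from $1/N$ to $\mu_c/N_c$. Each has HS norm $o(1)$.

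Thus

$$
\mathcal E:=\|W^{\rm err}\|_*\le\mathcal E_0+o(1),\qquad \mathbb E\,\mathcal E_0\le C\epsilon^{1/4}+2\eta,\tag{B8}
$$

where $C$ is independent of $\epsilon$ and of the partition.

## Appendix C: Validity of mean-field theory

We control mean-square deviations of collective spins, as Refs. [9,10] do at finite times. In place of a Grönwall estimate in time, we combine stationarity with the spatial estimate (A4).

### 1. Exact identities

The dissipative part of $\mathcal L^\dagger O$ is $\sum_{k,j}\tilde{\mathcal I}_{kj}([\sigma_k^+,O]\sigma_j^-+\sigma_k^+[O,\sigma_j^-])$. Let $O$ act on atom $k$ only. The off-diagonal dissipative terms then combine with the drive and the elastic interactions into

$$
-\tfrac i2[\sigma_k^+,O]\hat E_k-\tfrac i2[\sigma_k^-,O]\hat E_k^\dagger .
$$

Adding the detuning and the single-atom decay gives Eq. (3). The field $\hat E_k$ commutes with $\boldsymbol\sigma_k$, and we always write it on the right.

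For any operator $J$ we also have the product rule

$$
\mathcal L^\dagger(J^\dagger J)=(\mathcal L^\dagger J)^\dagger J+J^\dagger\mathcal L^\dagger J+2\sum_{k,j}\tilde{\mathcal I}_{kj}[J,\sigma_k^-]^\dagger[J,\sigma_j^-].\tag{C1}
$$

We apply it to the components of $\mathbf J=\hat{\mathbf q}_c$, and of $\mathbf J=\hat{\mathbf m}_c-\mathbf m(E)$ with $E$ a complex number. Each component is a normal operator of norm at most two.

The last term of Eq. (C1) has norm at most $8N_c^{-2}\sum_{k,j}|\mathcal I_{kj}|$. This is $o(1)$, because $|\mathcal I_{kj}|\le C/(1+r_{kj})$ at all distances and $\mathbb E(1+r_{12})^{-1}\to0$. The time average of the left-hand side is a boundary term, of size at most $4/T$. Summing over components gives

$$
-2\,{\rm Re}\langle\mathbf J^\dagger\cdot\mathcal L^\dagger\mathbf J\rangle_T\le o(1)+12/T .\tag{C2}
$$

Let $\mathcal H$ be the Hilbert space of operators with norm $\|O\|^2=\frac12\langle O^\dagger O+OO^\dagger\rangle_T$, modulo null vectors. For a vector of operators we sum the squared norms of the components. Write $\mathbf B_\perp(V)=({\rm Re}\,V,-{\rm Im}\,V,0)$. The Cauchy–Schwarz inequality gives, with an absolute constant,

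$$
|\langle\mathbf J^\dagger\cdot(\boldsymbol\sigma_k\times\mathbf B_\perp(V))\rangle_T|\le C\|\mathbf J\|\,\|V\| .\tag{C3}
$$

Finally, set $e_c=N_c^{-1}\sum_{k\in c}\|\hat e_k\|$. The definition of $\|\cdot\|_*$ implies $\sum_c\mu_ce_c^2\le2\mathcal E^2$.

### 2. Inequalities within a cell

Equations (3), (B5) and (B7) give

$$
\mathcal L^\dagger\hat{\mathbf q}_c=\hat{\mathbf q}_c\times\mathbf B(\hat u_c)-\Lambda\hat{\mathbf q}_c+\frac1{N_c}\sum_{k\in c}\theta_k\boldsymbol\sigma_k\times\mathbf B_\perp(\theta_k^*\hat v_c+\hat e_k)+o(1).
$$

We insert this into Eq. (C2). Writing $\mathbf q=\hat{\mathbf q}_c$ and $\mathbf B=\mathbf B(\hat u_c)$, the first term contributes

$$
2\,{\rm Re}\langle\mathbf q^\dagger\cdot(\mathbf q\times\mathbf B)\rangle_T=\sum_{a,b,d}\varepsilon_{abd}\langle[q_a^\dagger q_b,B_d]\rangle_T=O(|K_{cc}|/N_c).
$$

This bound is independent of $\Omega$ and $\Delta$, which commute with everything. It requires no bound on the fluctuations of $\hat u_c$.

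Using $\Lambda\ge1/2$ and Eq. (C3), we find $\|\mathbf q\|^2\le C_0\|\mathbf q\|(\|\hat v_c\|+e_c)+\gamma$. Here $C_0$ is an absolute constant and $\gamma=o(1)+12/T$. Hence

$$
\|\hat{\mathbf q}_c\|\le C_0(\|\hat v_c\|+e_c)+\sqrt\gamma .\tag{C4}
$$

For $\mathbf J=\hat{\mathbf m}_c-\mathbf m(E)$, we subtract the stationary Bloch equation from Eq. (3):

$$
\mathcal L^\dagger\mathbf J=\mathbf J\times\mathbf B(E)-\Lambda\mathbf J+\frac1{N_c}\sum_{k\in c}\boldsymbol\sigma_k\times\mathbf B_\perp(\hat E_k-E).
$$

The components of $\mathbf J$ are Hermitian, so the first term makes no contribution to the real part in Eq. (C2). The same argument as before gives, for every $E\in\mathbb C$ and with the same $\gamma$,

$$
\|\hat{\mathbf m}_c-\mathbf m(E)\|\le C_0(\|\hat u_c-E\|+\|\hat v_c\|+e_c)+\sqrt\gamma .\tag{C5}
$$

### 3. Propagation through the cloud

We now regard the cell operators as step functions of $\xi$ with values in $\mathcal H$. Let $\mathcal K_\sharp$ be the operator with kernel $K_\sharp$, so that $\|\mathcal K_\sharp-\mathcal K_\epsilon\|\le\eta$. Set $\Xi=\epsilon+\eta+\mathcal E+\sqrt\gamma$. In the next three bounds the constant depends only on $D$ and $b$.

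*Backward wave.* We have $\hat v=\mathcal K_\sharp^{\rm T}\hat q^-$ and $\|\hat q^-\|\le1$. Equation (C4) is therefore the hypothesis of Eq. (A4), with $f=\hat q^-$, $\mathcal K=\mathcal K_\epsilon^{\rm T}$ and $\|s\|_{L^2(\mu)}\le C\Xi$. It follows that

$$
\|\hat q^-\|_{L^2(\mu)}+\|\hat v\|_{L^2(\mu)}\le C\Xi .
$$

*Forward wave.* Let $E(\xi)$ solve Eq. (6), and set $f=\hat m^--P(E)$. Then

$$
\hat u-E=\mathcal K_\epsilon f+(\mathcal K_\sharp-\mathcal K_\epsilon)\hat m^-+(\mathcal K_\epsilon-\mathcal K_0)P(E).
$$

The last two terms have norm at most $C(\eta+\epsilon)$. Use Eq. (C5) at each point $\xi$, with the number $E(\xi)$. Equation (A4) then bounds $f$, and hence $\hat u-E$, by $C\Xi$. Substituting back into Eq. (C5) gives

$$
\|\hat{\mathbf m}-\mathbf m(E)\|_{L^2(\mu)}\le C\Xi .\tag{C6}
$$

To conclude, note that $N^{-1}\sum_j\phi(\xi_j)\sigma_j^a$ differs in operator norm from $\int\phi_\sharp\hat m^a\,d\mu$ by at most $N^{-1}\sum_j|\phi-\phi_\sharp|(\xi_j)+o(1)$. The first of these terms has expectation at most $\eta$. Also, $\int\phi_\sharp m^a(E)\,d\mu$ is within $\eta$ of $\int\phi\,m^a(E)\,d\mu$.

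Let $\delta_N\le2$ be the smallest nonnegative number for which Eq. (8) holds. Equations (B8) and (C6) give

$$
\limsup_{N\to\infty}\mathbb E\,\delta_N\le C(\epsilon^{1/4}+\eta).
$$

The left-hand side does not depend on $\epsilon$ or $\eta$, so it vanishes. This proves Result 1.

For a stationary solution of the discrete MF equations, replace each $\boldsymbol\sigma_k$ by its Bloch vector and take $\mathcal H=\mathbb C$. The left-hand side of Eq. (C2) is then zero, and the rest of the proof is unchanged.

## Appendix D: Bounds on the critical drive

On resonance $P=ig$, where $g=E/(1+2|E|^2)$ and $|g|\le1$. Thus

$$
\partial_XE=\frac i{2F}\nabla_Y^2E-\frac D2\varrho g,\qquad A=i\int g\,d\mu,\qquad 1+Z=2\int E^*g\,d\mu .\tag{D1}
$$

The source $\varrho g$ lies in $L^1_XL^2_Y$. The scattered field $w=E-\Omega$ is therefore continuous in $X$ with values in $L^2_Y$, and the usual $L^2$ balance law holds for it.

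### 1. Weak-driving regime

Choose $M_0>0$ and $M\ge1$ with $M^2\ge M_0/F$. Let $Q=\{|X|\le M_0,\ |Y|\le M\}$, and measure the tails of the cloud by

$$
\vartheta=D\Big[\mu(Q^c)+\int_{|X|>M_0}\|\varrho(X,\cdot)\|_2\,dX\Big].
$$

Take a smooth cutoff $0\le\chi(Y)\le1$ that equals one on $|Y|\le M$, with $\|\chi\|_2\le CM$ and $\|\nabla^2\chi\|_2\le C/M$. The function $\tilde w=w+\Omega\chi$ equals $E$ on $|Y|\le M$, where the absorption thus has a definite sign. Equation (D1) gives

$$
\frac{d}{dX}\|\tilde w\|_2^2+D\int\varrho E^*g\,d^2Y\le\frac\Omega F\|\nabla^2\chi\|_2\|\tilde w\|_2+D\Omega\int(1-\chi)\varrho\,d^2Y .\tag{D2}
$$

The initial value obeys $\|\tilde w(-M_0)\|_2\le C\Omega M+\vartheta$. We integrate Eq. (D2) from $-M_0$ and use $M_0/(FM)\le M$. The supremum $\Sigma$ of $\|\tilde w\|_2$ on $[-M_0,M_0]$ then satisfies

$$
\Sigma^2\le(C\Omega M+\vartheta)^2+C\Omega M\Sigma+\Omega\vartheta .
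$$

Hence $\Sigma\le C(\Omega M+\vartheta)$, and the same bound holds for $\|w\|_2$. Keeping the absorption term in Eq. (D2), we obtain

$$
D(1+Z)\le C(\Omega M+\vartheta)^2+\vartheta .\tag{D3}
$$

Next, we test Eq. (D1) against $\chi$:

$$
\frac D2\int\chi\varrho g\,d^2Y=-\frac d{dX}\int\chi w\,d^2Y+\frac i{2F}\int w\nabla^2\chi\,d^2Y .
$$

Integrating over $[-M_0,M_0]$ and adding the tails gives

$$
D|A|\le CM(\Omega M+\vartheta).\tag{D4}
$$

For a compactly supported cloud, fix $M_0$ and take $M^2=C(1+1/F)$, with $Q$ containing the support. Then $\vartheta=0$, and Eqs. (D3) and (D4) become Eq. (11).

For the Gaussian at fixed $F$ and large $D$, take $M=M_0=2\sqrt{\ln D}$. Then $\vartheta\le C/D$, and

$$
|A|\le C(\Omega\ln D+1)/D .\tag{D5}
$$

### 2. Strong-driving regime

Let $\mathcal B$ be the whole plane for the Gaussian, and a disc containing the transverse support otherwise. Let $\mathcal W$ consist of the functions on $\mathcal B$ of the form $\int e^{iq\cdot Y}d\tau(q)$. The norm is the infimum of the total variation of the representing measures $\tau$. This is a unital Banach algebra. Its norm is invariant under complex conjugation and dominates the supremum norm.

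We need a constant $\kappa$ such that, for every $X$,

$$
\int_{-\infty}^X\big\|f\mapsto U_{X-X'}[\varrho(X',\cdot)f]\big\|_{\mathcal W\to\mathcal W}\,dX'\le\kappa .\tag{D6}
$$

On the whole plane $U_t$ is an isometry of $\mathcal W$, so the integrand is at most the $L^1$ norm of the transverse Fourier transform of $\varrho$. For the Gaussian this transform is positive and its norm equals $\varrho(X',0)$. We may thus take $\kappa=1/2\pi$, so that $\kappa D=D_0$.

For a compactly supported cloud we also use

$$
U_t[\varrho e^{iq\cdot Y}]=e^{iq\cdot Y-i|q|^2t/2F}\,(U_t\varrho)(Y-qt/F).
$$

Multiplying by a smooth cutoff and using $\|\hat\psi\|_1\le C\|\psi\|_{H^2}$, we see that $\|\psi\|_{\mathcal W}\le C\max_{|\alpha|\le2}\|\partial^\alpha\psi\|_\infty$. The kernel of $U_t$ gives $\|\partial^\alpha U_t\varrho\|_\infty\le F\|\partial^\alpha\varrho\|_1/2\pi t$. The integrand of Eq. (D6) is therefore at most $C\min(1,F/t)$, with $t=X-X'$. Integrating over the length of the cloud, we may take $\kappa=C_1F\ln(1+1/F)$ with $C_1\ge1$, so that $\kappa D=C_1\Theta_FD_{\rm eff}$.

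In both cases our hypotheses give $\kappa D\ge1$. Let $\Omega\ge\Omega_+:=\sqrt{3\kappa D}$, and write $E=\Omega(1+h)$. Then

$$
g=\frac{\Omega}{1+2\Omega^2}\,\frac{1+h}{1+\frac{2\Omega^2}{1+2\Omega^2}(h+h^*+hh^*)} .
$$

If $\|h\|_{\mathcal W}\le1/4$ for all $X$, the Neumann series gives

$$
\|g\|_{\mathcal W}\le\frac1{2\Omega}\cdot\frac54\cdot\frac{16}7=\frac{10}{7\Omega}.
$$

By Eq. (D6), the next Picard iterate has $\|h\|_{\mathcal W}\le5\kappa D/7\Omega^2<1/4$. Starting from $h=0$, all iterates obey this bound. They converge in $L^2(\mu)$, so the solution satisfies $|E-\Omega|\le\Omega/4$ almost everywhere in the cloud.

It follows that $|m^z|\le8/9\Omega^2$ and $|g|\le2/3\Omega$. Since $\Omega^2\ge3$, we also have

$$
{\rm Re}\,g\ge\frac{3\Omega/4}{1+25\Omega^2/8}\ge\frac1{5\Omega}.
$$

Integrating these bounds over the cloud proves Eq. (12).

### 3. Position of the peak

Equation (12) at $\Omega_+$ shows that $\max|A|\ge1/5\Omega_+$. Its upper bound then forces $\Omega_{\rm C}\le10\,\Omega_+/3$. For a compactly supported cloud, Eq. (11) gives $C\Omega_{\rm C}/D_{\rm eff}\ge1/5\Omega_+$. These two inequalities are Eq. (13).

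For the Gaussian, $10\,\Omega_+/3<6\sqrt{D_0}$, and the lower bound follows in the same way from Eq. (D5). This completes the proof of Result 2.

## Appendix E: Wide Gaussian cloud

As $F\to\infty$, $U_t$ converges strongly to the identity. Let $\mathcal K^\infty$ be the operator $\mathcal K_0$ with $U_t$ replaced by the identity, and let $E^\infty$ be the corresponding solution. By Eq. (A4) and dominated convergence,

$$
\|E-E^\infty\|_{L^2(\mu)}\le C\|(\mathcal K_0-\mathcal K^\infty)P(E^\infty)\|_{L^2(\mu)}\to0 .
$$

The solutions are Lipschitz in $\Omega$ uniformly in $F$, and Eq. (12) controls large $\Omega$ uniformly in $F$. The convergence of $A$ and $Z$ is therefore uniform in $\Omega$.

The field $E^\infty$ is real and positive. Its saturation parameter $s=2(E^\infty)^2$ obeys $\partial_Xs=-D\varrho\,s/(1+s)$ on each ray. This is the saturated Beer–Lambert law, familiar from absorption imaging [16] and from the one-dimensional model [6].

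Label the rays by $u=e^{-|Y|^2/2}$, so that $d^2Y=2\pi\,du/u$ and a ray has optical depth $D_0u$. The incoming saturation parameter is $D_0\zeta$, and we write the outgoing one as $D_0\omega(u)$. Integration along a ray gives

$$
\omega=\zeta-u+D_0^{-1}\ln(\zeta/\omega),\qquad 0<\omega\le\zeta .\tag{E1}
$$

Integrating the equations for $s$ and $E^\infty$ over the cloud gives

$$
1+Z=\int_0^1(\zeta-\omega)\frac{du}u,\qquad
|A|=\sqrt{\frac2{D_0}}\int_0^1\left(\sqrt\zeta-\sqrt\omega\right)\frac{du}u .\tag{E2}
$$

By Eq. (E1), $\omega$ decreases to $\max(\zeta-u,0)$ as $D_0\to\infty$. Monotone convergence yields $1+Z\to\int_0^1\min(\zeta,u)\,du/u$, which is Eq. (14).

The second integral in Eq. (E2) increases to the function $f$ of Eq. (15). For $\zeta\le1$ this follows by splitting the integral at $u=\zeta$ and using

$$
\int_0^1\frac{1-\sqrt{1-t}}{t}\,dt=2-2\ln2 .
$$

The function $f$ is continuous and vanishes as $\zeta\to0$ and as $\zeta\to\infty$. Dini's theorem then makes the convergence uniform on $(0,\infty)$.

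Finally, $f'(\zeta)=-\ln(4\zeta)/(2\sqrt\zeta)$ for $\zeta<1$, and $f$ is decreasing for $\zeta\ge1$. Its unique maximum is $f(1/4)=1$. Uniform convergence implies convergence of the maximizers, which proves Eq. (16) and Result 3.

## References

[1] R. H. Lehmberg, Phys. Rev. A **2**, 883 (1970).

[2] M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).

[3] H. J. Carmichael, J. Phys. B **13**, 3551 (1980).

[4] G. Ferioli, A. Glicenstein, I. Ferrier-Barbut, and A. Browaeys, Nat. Phys. **19**, 1345 (2023).

[5] S. Agarwal, E. Chaparro, D. Barberena, A. Piñeiro Orioli, G. Ferioli, S. Pancaldi, I. Ferrier-Barbut, A. Browaeys, and A. M. Rey, *Directional superradiance in a driven ultracold atomic gas in free-space*, arXiv:2403.15556.

[6] D. Goncalves, L. Bombieri, G. Ferioli, S. Pancaldi, I. Ferrier-Barbut, A. Browaeys, E. Shahmoon, and D. E. Chang, PRX Quantum **6**, 020303 (2025).

[7] K. J. Kusmierek, M. Schemmer, S. Mahmoodian, and K. Hammerer, arXiv:2412.14930.

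[8] J. Ruostekoski, arXiv:2404.12939.

[9] F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[10] E. Fiorelli, M. Müller, I. Lesanovsky, and F. Carollo, arXiv:2302.04155.

[11] R. Mattes, I. Lesanovsky, and F. Carollo, arXiv:2407.02141.

[12] F. Carollo, arXiv:2607.25434.

[13] M. Eltohfa and F. Robicheaux, arXiv:2603.04660.

[14] C. C. Rusconi, E. Sierra, W.-K. Mok, A. Poddar, S. B. Jäger, and A. Asenjo-Garcia, arXiv:2604.24680.

[15] L. Lovász, *Large Networks and Graph Limits* (American Mathematical Society, Providence, 2012).

[16] R. Veyron, V. Mancois, J.-B. Gerent, G. Baclet, P. Bouyer, and S. Bernon, arXiv:2110.12505.
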